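\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\PR}{\textsf{PRkCenter}}

\begin{document}
\title{Factor-Three Lotteries for Center-type Problems\\ With Priorities and Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study center-type problems in which every client has its own radius. We prove that for every fractional opening $y$ of total mass $k$ in a metric space, there is a random set of at most $k$ centers with the following property: for all clients $j$ and all radii $r$, some center lies within $3r$ of $j$ with probability at least $\min\{1,y(B(j,r))\}$. The factor $3$ is optimal. It follows that the natural LP for priority $k$-center with outliers has integrality gap exactly $3$, which settles a question of Bajpai, Chakrabarty, Chekuri and Negahbani. The best ratio previously known for this problem was $1+3\sqrt3\approx 6.196$. In polynomial time we attain the factor $3$ with one extra center, or with $k$ centers and $1+\epsilon$ times as many outliers, or with no violation when the number of distinct radii is fixed. For arbitrary radii and no violation we attain the factor $5$.
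\end{abstract}

\section{Introduction}

The $k$-center and $k$-supplier problems have approximation thresholds $2$ and $3$ \cite{hs}. In both, we are given facilities $F$ and clients $C$ in a metric space, with $F=C$ for $k$-center. We open a set $S$ of $k$ facilities, called \emph{centers}, so as to bring the farthest client as close as possible to $S$.

Each of two standard extensions keeps these thresholds. We may discard a given number of clients as \emph{outliers} \cite{ckmn,cgk,hpst}, or we may give each client its own radius, or \emph{priority} \cite{plesnik,bccn}. The two do not combine easily. The LP algorithms for outliers process clients in order of fractional coverage, whereas the algorithms for priorities process them in order of radius.

We call the combination the Priority Robust $k$-Center (\PR) problem. An instance consists of finite sets $F$ and $C$, a metric $d$ on $F\cup C$, a radius $r_j>0$ for each client, and positive integers $k$ and $t\le |C|$. Distinct points may be at distance zero. We do not assume $F=C$, so the supplier version is included. Let $m=|C|$ and $n=|F|+|C|$. The optimum $R^*$ is the least $R$ for which some $S\subseteq F$ with $|S|\le k$ satisfies
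$$ d(j,S)\le R\,r_j \quad\text{for at least $t$ clients $j$.} $$
Write $B(j,r)=\{i\in F: d(i,j)\le r\}$, and write $y(A)$ for the sum of a vector $y$ over a set $A$. The value $R_{\LP}$ of the natural relaxation is the least $R$ for which there is $y\in\mathbb{R}_{\ge0}^F$ with
$$ y(F)\le k \qquad\text{and}\qquad \sum_{j\in C}\min\{1,\,y(B(j,R\,r_j))\}\ge t. $$

Bajpai, Chakrabarty, Chekuri and Negahbani \cite{bccn} gave a $9$-approximation for \PR, and a $(2L-1)$-approximation when there are $L\ge2$ distinct radii. They observed that a ratio below $3$ is NP-hard even for $F=C$ and two radii. They suggested that $3$ may be the right answer in general, and asked for the integrality gap of the relaxation. The best ratio known is $1+3\sqrt3\approx6.196$, due to Chekuri and Song \cite{cs}.

\subsection{The Lottery Model With Individual Radii}

A fixed solution always leaves out the same clients. Harris, Pensyl, Srinivasan and Trinh \cite{hpst} therefore proposed to draw $S$ at random, so that client $j$ is served within a common radius with probability at least $p_j$. They gave pseudo-approximations for this model, and Anegg et al.\ \cite{aakz} later gave a true approximation.

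Harris, Li, Pensyl, Srinivasan and Trinh \cite{hlpst} let each client choose its radius as well. A \emph{$k$-lottery} is a distribution on sets $S\subseteq F$ with $|S|\le k$. In their \emph{chance $k$-coverage} problem, the demands $(r_j,p_j)_{j\in C}$ are \emph{feasible} if some $k$-lottery has $\Pr[d(j,S)\le r_j]\ge p_j$ for all $j$. Given feasible demands, a $\rho$-approximation must produce a random set $S$ satisfying:
\begin{description}
\item[Cardinality constraint:] every outcome $S$ has at most $k$ centers;
\item[Fairness constraint:] $\Pr[d(j,S)\le \rho\, r_j]\ge p_j$ for each client $j$.
\end{description}
They obtained $\rho=9$ in general, and the optimal $\rho=3$ when all the $r_j$ or all the $p_j$ are equal. They asked whether the general bound can be improved.

\subsection{Our contributions and techniques}

Our main result is that the factor $3$ always suffices. Moreover, one lottery meets all the demands that a fractional solution can support.

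\begin{theorem}\label{thm:main}
Let $k$ be a positive integer and let $y\in\mathbb{R}_{\ge0}^F$ satisfy $y(F)\le k$. There is a $k$-lottery such that
$$ \Pr[\,d(j,S)\le 3r\,]\ \ge\ \min\{1,\,y(B(j,r))\}\qquad\text{for all $j\in C$ and all $r\ge0$.} $$
The statement is false for every constant smaller than $3$, even when $F=C$.
\end{theorem}

Thus for any solution of the $k$-median LP, the variable $d(j,S)/3$ is stochastically dominated by the fractional connection distance of $j$, for every client $j$. Taking expectations recovers the bound of $3$ on the $k$-median integrality gap due to Archer, Rajagopalan and Shmoys \cite{ars}. For threshold objectives we obtain the answer to the question in \cite{bccn}.

\begin{theorem}\label{thm:gap}
Every \PR{} instance satisfies $R_{\LP}\le R^*\le 3R_{\LP}$, and the integrality gap is exactly $3$. Hence the value $R^*$ can be approximated within a factor of $3$ in polynomial time. No smaller factor is possible unless P=NP.
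\end{theorem}

The procedure behind Theorem \ref{thm:main} may take exponential time. With one extra center, we obtain the same probabilities in polynomial time.

\begin{theorem}\label{thm:extra}
Given a rational $y$ as in Theorem \ref{thm:main}, one can compute in deterministic polynomial time an explicit distribution on pairs $(S,X)$ of facility sets such that
\begin{itemize}
\item $|S|\le k$ and $|X|\le1$ in every outcome,
\item $\Pr[\,d(j,S\cup X)\le 3r \text{ and } d(j,S)\le 5r\,]\ge\min\{1,y(B(j,r))\}$ for all $j\in C$ and $r\ge0$.
\end{itemize}
Both chance $k$-coverage and \PR{} have a $3$-approximation that opens at most $k+1$ centers, and a true $5$-approximation.
\end{theorem}

The next theorem keeps both the factor $3$ and the bound of $k$ centers. Running times omit a factor polynomial in the input length.

\begin{theorem}\label{thm:exactk}
Let $\epsilon\in(0,1)$, and let $L$ be the number of distinct radii.
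\begin{itemize}
\item[(a)] \PR{} has a true $3$-approximation running in time $n^{O(L)}$. For feasible demands, a $k$-lottery with $\Pr[d(j,S)\le3r_j]\ge p_j-\epsilon$ for all $j$ can be found in time $n^{O(L)}\mathrm{poly}(1/\epsilon)$.
\item[(b)] For \PR, one can find in time $n^{O(1/\epsilon)}$ a set $S$ of at most $k$ centers such that at most $(1+\epsilon)(m-t)$ clients have $d(j,S)>3R^*r_j$. For feasible demands, a $k$-lottery with $\Pr[d(j,S)>3r_j]\le(1+\epsilon)(1-p_j)$ for all $j$ can be found in the same time.
\end{itemize}
\end{theorem}

A $3$-approximation as in part (a) was previously known for $L\le2$ \cite{bccn}. If we round the radii up to powers of $1+\epsilon/3$, part (a) also gives a true $(3+\epsilon)$-approximation in quasi-polynomial time whenever $\max_j r_j/\min_j r_j$ is polynomially bounded.

Finally, suppose that facility $i$ has a cost $c_i\in(0,1]$ and the constraint $|S|\le k$ is replaced by $c(S)\le1$. For this version, \cite{bccn} gives a true $14$-approximation. For a common radius, \cite{hpst} gives lotteries with factor $3$ and cost $1+\epsilon$. We get the same factor and cost for arbitrary radii.

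\begin{theorem}\label{thm:knap}
For every $\epsilon\in(0,1)$, the knapsack versions of chance coverage and \PR{} have $3$-approximations that run in time $n^{O(1/\epsilon)}$ and always satisfy $c(S)\le1+\epsilon$.
\end{theorem}

We do not obtain a polynomial-time $3$-approximation with no violation when the number of radii is unbounded. This remains open, although Theorem \ref{thm:gap} shows that the required solution exists whenever the LP is feasible. We also treat the outlier bound and the probability demands separately, as \cite{hlpst,bccn} do, whereas \cite{hpst} imposes them together for a common radius.

\medskip\noindent\textbf{Techniques.}
The algorithms of \cite{hlpst,bccn} round the primal LP, and their distance bounds sum the radii along a chain of clusters. We work in the dual. A lottery exists once we can match the LP value for every weighting of the clients. For given weights, we put a price on the facilities and raise the dual variables one client at a time, in order of radius. This is the method of Jain and Vazirani \cite{jv}, run in Plesn\'ik's order \cite{plesnik}. The key observation is that a maximal conflict-free set of tight facilities then loses a factor $3$ in distance and \emph{nothing in weight}, provided it has exactly $k$ members.

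To reach exactly $k$ members, we raise the price slowly. This idea comes from work on $k$-median and $k$-means. The use of continuity is due to Archer, Rajagopalan and Shmoys \cite{ars}. The conflict graph on two consecutive dual solutions, from which old nodes are deleted one by one, is due to Ahmadian, Norouzi-Fard, Svensson and Ward \cite{answ}.

Three further arguments give the efficient algorithms. A stable update of the dual makes the sweep short when there are few radii. An exchange procedure joins two \emph{prescribed} conflict-free sets while holding only one extra center, so that binary search can replace the sweep. Lastly, a greedy step in the spirit of \cite{ckmn} frees one center of an optimal solution at the cost of a few outliers. The general plan of preprocessing an instance to absorb extra centers appears in \cite{ls,jss}.

\subsection{Organization}
Section 2 reduces lotteries to weighted coverage and introduces the dual solutions. Section 3 proves the upper bounds in Theorems \ref{thm:main} and \ref{thm:gap}, and Theorem \ref{thm:exactk}(a). Section 4 proves Theorems \ref{thm:extra} and \ref{thm:exactk}(b). Section 5 treats the knapsack constraint, and Section 6 gives the matching lower bounds.

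\section{Preliminaries}

\subsection{Weighted coverage}
Fix radii $r_j\ge0$ and number the clients $1,\dots,m$ so that $r_1\le\dots\le r_m$. Let $[j]=\{1,\dots,j\}$ and
$$ B_j=B(j,r_j),\qquad N(i)=\{j: i\in B_j\},\qquad \Cov_\rho(S)=\{j: d(j,S)\le\rho\, r_j\}. $$
We write $N(S)$ for $\Cov_1(S)=\bigcup_{i\in S}N(i)$.

To handle both constraints at once, we allow costs $c_i\in(0,1]$ and a budget $b\ge0$. The \emph{cardinality case} is $c_i=1$ for all $i$ and $b=k$. For weights $w\in\mathbb{R}^C_{\ge0}$, define
$$ \LP(w)=\max\Big\{\sum_j w_j\min\{1,y(B_j)\}\ :\ y\ge0,\ \sum_i c_iy_i\le b\Big\}. $$
Every set $O\subseteq F$ with $c(O)\le b$ has $w(N(O))\le\LP(w)$. Our aim is to find $S$ with $w(\Cov_3(S))\ge\LP(w)$. If $b=0$ then $S=\emptyset$ works, and if $b\ge c(F)$ then $S=F$ works. So the algorithms may assume that $0<b<c(F)$.

The passage from weights to lotteries is standard; see \cite{cv,aakz,bccn}.

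\begin{proposition}\label{prop:lottery}
Let $q\in\mathbb{R}^C$, and let $\Omega$ be a finite set of outcomes, each with a set $U(\omega)\subseteq C$. Suppose that for every $w\in\mathbb{R}^C_{\ge0}$ some outcome has $w(U(\omega))\ge w\cdot q$. Then there is a distribution on $\Omega$ with $\Pr[j\in U(\omega)]\ge q_j$ for all $j$.

If $q$ is rational and an oracle finds such an outcome for every integral $w\ge0$, then such a distribution can be listed in polynomial time, using polynomially many oracle calls.
\end{proposition}
\begin{proof}
For $\Omega'\subseteq\Omega$, consider the system in variables $(w,\mu)$:
$$ w\ge0,\qquad w\cdot q\ge\mu+1,\qquad w(U(\omega))\le\mu\quad\forall\omega\in\Omega'. $$
By Farkas' lemma, it is infeasible exactly when the desired distribution exists on $\Omega'$. The hypothesis makes it infeasible for $\Omega'=\Omega$.

Given a rational point satisfying the first two constraints, we scale $w$ to be integral and call the oracle, which returns a violated constraint with coefficients in $\{0,\pm1\}$. The ellipsoid method \cite{gls} therefore finds a set $\Omega'$ of polynomial size for which the system is infeasible. We then solve an LP for the probabilities on $\Omega'$.
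\end{proof}

\subsection{Greedy packings}

\begin{definition}
A \emph{packing at price} $\lambda\ge0$ is a vector $\alpha$ with $0\le\alpha\le w$ and $\alpha(N(i))\le\lambda c_i$ for all $i\in F$. Facility $i$ is \emph{tight} if $\alpha(N(i))=\lambda c_i$. Its \emph{star} is $\{j\in N(i):\alpha_j>0\}$. Its \emph{radius} is the largest $r_j$ in its star, or $0$ if the star is empty.

The packing is \emph{greedy} if every client $j$ with $\alpha_j<w_j$ has a \emph{witness}, that is, a tight facility in $B_j$ of radius at most $r_j$.
\end{definition}

At price $0$, all facilities are tight and all stars are empty. At a price above $w(C)/\min_i c_i$, no facility is tight.

One packing $\alpha(\lambda)$ is obtained by setting, for $j=1,\dots,m$ in turn,
\begin{equation}\label{eq:seq}
\alpha_j=\min\Big\{w_j,\ \min_{i\in B_j}\big(\lambda c_i-\alpha(N(i)\cap[j-1])\big)\Big\}.
\end{equation}
If $B_j=\emptyset$, this means $\alpha_j=w_j$.

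\begin{proposition}\label{prop:seq}
The vector $\alpha(\lambda)$ is a greedy packing, and $\|\alpha(\lambda)-\alpha(\lambda')\|_1\le2^m|\lambda-\lambda'|$.
\end{proposition}
\begin{proof}
Each step of (\ref{eq:seq}) preserves the packing constraints. If $\alpha_j<w_j$, then some $i\in B_j$ is tight after step $j$. Its star lies in $[j]$, so it is a witness.

Let $e_j=|\lambda-\lambda'|+\sum_{h\le j}|\alpha_h(\lambda)-\alpha_h(\lambda')|$. Since $c_i\le1$, formula (\ref{eq:seq}) gives $|\alpha_j(\lambda)-\alpha_j(\lambda')|\le e_{j-1}$. Thus $e_j\le2e_{j-1}$, and the bound follows.
\end{proof}

Now let $\alpha$ and $\alpha'$ be greedy packings at prices $\lambda\le\lambda'$. Their \emph{error} is
$$ \eta=b(\lambda'-\lambda)+\|\alpha-\alpha'\|_1. $$
Their \emph{conflict graph} has an \emph{old} node for each facility tight under $\alpha$, and a \emph{new} node for each facility tight under $\alpha'$. A facility may thus give two nodes. A node $v$ has a facility $f(v)$, and it takes its star $P_v$ and radius $\rad(v)$ from its own packing. Two nodes are adjacent if their stars intersect.

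A set $I$ of nodes \emph{dominates} $v$ if it contains $v$ or a neighbor of $v$. We put $c(I)=\sum_{v\in I}c_{f(v)}$, so that $c(f(I))\le c(I)$. A client is \emph{blocked} if $\alpha'_j<w_j$. We regard its witness under $\alpha'$ as a new node.

\begin{proposition}\label{prop:dist}
Adjacent nodes $u,v$ satisfy $d(f(u),f(v))\le2\min\{\rad(u),\rad(v)\}$. If $I$ dominates a witness of a blocked client $j$, then $j\in\Cov_3(f(I))$.
\end{proposition}
\begin{proof}
A client $h\in P_u\cap P_v$ is within $r_h\le\min\{\rad(u),\rad(v)\}$ of both facilities. This gives the first claim. A witness $z$ of $j$ has $d(j,f(z))\le r_j$ and $\rad(z)\le r_j$, which gives the second.
\end{proof}

All our algorithms rest on the next proposition.

\begin{proposition}\label{prop:cert}
Let $I$ be an independent set of the conflict graph with $c(I)\ge b$. If $U\subseteq C$ contains all blocked clients and all stars $P_v$ with $v\in I$, then $w(U)\ge\LP(w)-\eta$.
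\end{proposition}
\begin{proof}
For any feasible $y$, we have $w_j\min\{1,y(B_j)\}\le(w_j-\alpha'_j)+\alpha'_j\,y(B_j)$. Also $\sum_j\alpha'_j\,y(B_j)=\sum_i y_i\,\alpha'(N(i))\le\lambda'b$. Hence
\begin{equation}\label{eq:dual}
\LP(w)\le w(C)-\alpha'(C)+\lambda'b .
\end{equation}
Since $w_j=\alpha'_j$ outside $U$, we have $w(U)=w(C)-\alpha'(C)+\alpha'(U)$.

A new node $v$ has $\alpha'(P_v)=\lambda'c_{f(v)}\ge\lambda c_{f(v)}$. An old node $v$ has $\alpha'(P_v)\ge\lambda c_{f(v)}-\sum_{j\in P_v}|\alpha_j-\alpha'_j|$. The stars of $I$ are disjoint subsets of $U$, so
$$ \alpha'(U)\ge\lambda\, c(I)-\|\alpha-\alpha'\|_1\ge\lambda'b-\eta. $$
The claim now follows from (\ref{eq:dual}).
\end{proof}

\section{The factor $3$ with $k$ centers}
In this section we consider the cardinality case, with $1\le k<|F|$. We first show that a slow sweep of the price reaches the LP value. We then shorten the sweep when there are few distinct radii.

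\subsection{Arbitrary radii}
Suppose that $\alpha^0,\dots,\alpha^T$ are greedy packings at prices $0=\lambda_0<\dots<\lambda_T$, where $\lambda_T>w(C)$. We use the following algorithm.

\begin{algorithm}[H]
\caption{$\textsc{Sweep}(\alpha^0,\dots,\alpha^T)$}
\begin{algorithmic}[1]
\STATE $I\gets$ the $|F|$ nodes of $\alpha^0$
\FOR{$\tau=1,\dots,T$}
  \STATE Form the conflict graph of $\alpha^{\tau-1}$ and $\alpha^\tau$. All nodes of $I$ are now old.
  \LOOP
    \STATE While some new node is not dominated by $I$, add one such node to $I$.
    \STATE If $|I|=k$, \textbf{return} $S=f(I)$.
    \STATE If $I$ contains an old node, delete one old node from $I$. Otherwise leave the inner loop.
  \ENDLOOP
\ENDFOR
\end{algorithmic}
\end{algorithm}

\noindent\textbf{Analysis.} The set $I$ may grow quickly, but it can only shrink slowly. This forces its size to pass through $k$.

\begin{proposition}\label{prop:sweep}
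If every two consecutive packings have error at most $\eta$, then \textsc{Sweep} returns a set $S$ with $|S|\le k$ and $w(\Cov_3(S))\ge\LP(w)-\eta$.
\end{proposition}
\begin{proof}
The stars of $I$ are initially empty, and line 5 keeps them pairwise disjoint. So $I$ is always independent.

Suppose that the test in line 6 never succeeds. At the first test, $|I|\ge|F|>k$. At the last test, $I$ has no old node and $\alpha^T$ has no tight facility, so $|I|=0$. At most one node is deleted between consecutive tests. Hence $|I|=k$ at some test, a contradiction.

When the test succeeds, $I$ dominates every new node. By Proposition \ref{prop:dist}, the set $\Cov_3(S)$ contains all blocked clients. It also contains the stars of $I$, so Proposition \ref{prop:cert} applies.
\end{proof}

\begin{proposition}\label{prop:exist}
For every $w\in\mathbb{R}^C_{\ge0}$ there is a set $S$ with $|S|\le k$ and $w(\Cov_3(S))\ge\LP(w)$.
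\end{proposition}
\begin{proof}
Fix $\delta>0$ and run \textsc{Sweep} on the packings $\alpha(\tau\delta)$ for $\tau=0,\dots,\lfloor w(C)/\delta\rfloor+1$. By Proposition \ref{prop:seq}, the errors are at most $(k+2^m)\delta$. Thus
$$\max_{|S|\le k}w(\Cov_3(S))\ge\LP(w)-(k+2^m)\delta .$$
The left side does not depend on $\delta$, so we may let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:main} and \ref{thm:gap}]
For each client $j$ and facility $i$, place a copy of $j$ at the same location, with radius $d(i,j)$. Give this copy the target $q=\min\{1,y(B(j,d(i,j)))\}$. For any weights $w$ on the copies, we have $\LP(w)\ge w\cdot q$. Propositions \ref{prop:exist} and \ref{prop:lottery}, with $U(S)=\Cov_3(S)$, give a $k$-lottery that meets all these targets.

Now take any $j$ and $r$. If $B(j,r)$ is empty, there is nothing to prove. Otherwise, some copy of $j$ has the same ball and a radius at most $r$, and its guarantee implies the one claimed. This proves the inequality in Theorem \ref{thm:main}.

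For Theorem \ref{thm:gap}, the indicator vector of an optimal set shows that $R_{\LP}\le R^*$. With unit weights and radii $R_{\LP}r_j$, we have $\LP(w)\ge t$, so Proposition \ref{prop:exist} gives $R^*\le3R_{\LP}$. Finally, $R_{\LP}$ is one of the ratios $d(i,j)/r_j$, and can be found by solving polynomially many LPs.
\end{proof}

\subsection{A fixed number of radii}
Let $C_1,\dots,C_L$ be the classes of clients of equal radius, in increasing order of radius. Write $C_{\le\ell}=C_1\cup\dots\cup C_\ell$. The definition of a greedy packing imposes no order within a class. We use this freedom to turn a greedy packing $\alpha$ at price $\lambda$ into a nearby one at price $\lambda+\delta$.

\begin{algorithm}[H]
\caption{$\textsc{Update}(\alpha,\lambda,\delta)$}
\begin{algorithmic}[1]
\STATE $\alpha'\gets0$
\FOR{$\ell=1,\dots,L$}
  \STATE $e_\ell\gets\delta+\sum_{j\in C_{\le\ell-1}}|\alpha'_j-\alpha_j|$
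  \STATE Set $\alpha'_j\gets\max\{0,\alpha_j-e_\ell\}$ for all $j\in C_\ell$.
  \STATE For each $j\in C_\ell$ in turn, raise $\alpha'_j$ as far as possible while $\alpha'$ remains a packing at price $\lambda+\delta$.
\ENDFOR
\RETURN $\alpha'$
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:update}
The vector $\alpha'$ is a greedy packing at price $\lambda+\delta$, and $\|\alpha-\alpha'\|_1\le n^{2L}\delta$.
\end{proposition}
\begin{proof}
We first check that line 4 keeps $\alpha'$ a packing. Fix a facility $i$. If line 4 assigns zero to all of $N(i)\cap C_\ell$, then $\alpha'(N(i))$ does not change. Otherwise, some client of $N(i)\cap C_\ell$ gets $\alpha'_j=\alpha_j-e_\ell$, and the others get $\alpha'_j\le\alpha_j$. In that case
$$\alpha'(N(i))\le\alpha(N(i)\cap C_{\le\ell})+(e_\ell-\delta)-e_\ell\le\lambda .$$

If line 5 leaves $\alpha'_j<w_j$, then some $i\in B_j$ is tight at that moment. Entries of $\alpha'$ never decrease, so $i$ stays tight and its star lies in $C_{\le\ell}$. Thus $\alpha'$ is greedy.

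It remains to bound the change. Every $j\in C_\ell$ has $\alpha_j-\alpha'_j\le e_\ell$. Suppose that $\alpha'_j>\alpha_j$. Then $\alpha_j<w_j$, so $j$ has a witness $i$ under $\alpha$. This witness satisfies $\alpha(N(i)\cap C_{\le\ell})=\lambda$, and therefore
$$\sum_{h\in N(i)\cap C_{\le\ell}}(\alpha'_h-\alpha_h)\le\delta .$$
Isolating the term $h=j$ gives
$$\alpha'_j-\alpha_j\le\delta+(e_\ell-\delta)+(|C_\ell|-1)e_\ell\le m\,e_\ell .$$
Hence $e_{\ell+1}\le(1+m^2)e_\ell\le n^2e_\ell$, where $e_1=\delta$ and $e_{L+1}=\delta+\|\alpha-\alpha'\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exactk}(a)]
Let $w\ne0$ be integral and put $\delta=\epsilon\,w(C)/(2n^{2L})$. Starting from $\alpha(0)$, apply \textsc{Update} until the price exceeds $w(C)$. This takes $O(n^{2L}/\epsilon)$ steps. All entries are integer combinations of $1$ and $\delta$ lying in $[0,w(C)]$, so they have polynomial length. Each error is at most $(k+n^{2L})\delta\le\epsilon\,w(C)$. Thus \textsc{Sweep} returns at most $k$ centers with
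$$w(\Cov_3(S))\ge\LP(w)-\epsilon\,w(C).$$

For \PR, use unit weights, radii $R_{\LP}r_j$, and $\epsilon=1/(2m)$. The number of covered clients is an integer of value at least $t-1/2$, and so it is at least $t$.

For feasible demands, the marginals of a feasible lottery show that $\LP(w)\ge w\cdot p$. We apply Proposition \ref{prop:lottery} with $q_j=p_j-\epsilon$.
\end{proof}

\section{Polynomial-time algorithms for arbitrary radii}
We now replace the sweep by a binary search, at the cost of one extra center. We then remove this center by allowing slightly more outliers. Weights are integral throughout this section.

\subsection{An algorithm with one extra center}
Here the costs are general, and $c_{\max}=\max_i c_i$. For a price $\lambda$, scan the tight facilities of $\alpha(\lambda)$ in nondecreasing order of radius, breaking ties by index. Keep a facility if its star is disjoint from the stars kept so far. Let $K(\lambda)$ be the resulting set of nodes.

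Binary search gives two close prices with $c(K(\lambda))\ge b>c(K(\lambda'))$. We need to move from $K(\lambda)$ to this particular set $K(\lambda')$. The inner loop of \textsc{Sweep} is not enough, since it may end at a different set that is still too large. We therefore insert the nodes of $K(\lambda')$ one at a time. Each node serves as an extra center while its neighbors are being removed.

Let $Q$ be the denominator of the rational number $\LP(w)$, and let $\delta=1/(2Q(n+2^m))$.

\begin{algorithm}[H]
\caption{$\textsc{Exchange}(w,b)$}
\begin{algorithmic}[1]
\STATE $\lambda\gets0$ and $\lambda'\gets(w(C)+1)/\min_i c_i$
\WHILE{$\lambda'-\lambda>\delta$}
  \STATE Let $\mu=(\lambda+\lambda')/2$. If $c(K(\mu))\ge b$, set $\lambda\gets\mu$. Otherwise set $\lambda'\gets\mu$.
\ENDWHILE
\STATE Form the conflict graph of $\alpha(\lambda)$ and $\alpha(\lambda')$. List $K(\lambda')$ in scanning order as $s_1,\dots,s_g$.
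\STATE $I\gets K(\lambda)$. While some new node is not dominated by $I$, add one such node. Record $(I,\emptyset)$.
\FOR{$a=1,\dots,g$}
  \WHILE{$s_a\notin I$}
    \STATE Delete from $I$ one neighbor of $s_a$.
    \STATE While some new node is not dominated by $I\cup\{s_a\}$, add one such node to $I$.
    \STATE If $s_a$ has no neighbor in $I$, add $s_a$ to $I$.
    \STATE Record $(I,\{s_a\})$.
  \ENDWHILE
\ENDFOR
\STATE While $I\ne K(\lambda')$, delete one node of $I\setminus K(\lambda')$ and record $(I,\emptyset)$.
\STATE Let $(I,J)$ be the last record with $c(I)\ge b$.
\RETURN $S=f(I)$ and $X=f(J)$
\end{algorithmic}
\end{algorithm}

\noindent\textbf{Analysis.} After line 1 we have $c(K(\lambda))=c(F)>b$ and $c(K(\lambda'))=0<b$. The binary search preserves $c(K(\lambda))\ge b>c(K(\lambda'))$. It takes polynomially many steps, on numbers of polynomial length. Since $b<n$, Proposition \ref{prop:seq} bounds the final error by $1/(2Q)$.

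\begin{proposition}\label{prop:inv}
\textsc{Exchange} is well defined and runs in polynomial time. In every record $(I,J)$, the set $I$ is independent and $I\cup J$ dominates all new nodes. If $J=\{s_a\}$, then $I$ also dominates $s_a$ and contains $s_1,\dots,s_{a-1}$.
\end{proposition}
\begin{proof}
We show by induction that, at the start of round $a$, the set $I$ is independent, dominates all new nodes, and contains $s_1,\dots,s_{a-1}$. Line 5 ensures this for $a=1$.

Consider round $a$. Whenever line 8 is reached, $s_a$ has a neighbor in $I$. The first time, this holds because $I$ dominates all new nodes; afterwards it holds by line 10. Line 8 never deletes any of $s_1,\dots,s_{a-1}$, because $K(\lambda')$ is independent. Lines 9 and 10 add only nodes with no neighbor in $I$, so $I$ stays independent. After line 9, the set $I\cup\{s_a\}$ dominates all new nodes. After line 10, the set $I$ dominates $s_a$. This proves the claims for the record in line 11.

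Line 9 adds no neighbor of $s_a$, so each iteration reduces the number of such neighbors in $I$. The round therefore ends within $2n$ iterations. It ends with $s_a\in I$, which completes the induction.

After the last round we have $I\supseteq K(\lambda')$. The set $K(\lambda')$ alone dominates all new nodes, so the claims also hold in line 12.
\end{proof}

\begin{proposition}\label{prop:cost}
We have $|X|\le1$ and $c(S)<b+c_{\max}$. In the cardinality case, $|S|\le k$.
\end{proposition}
\begin{proof}
The first record has cost at least $c(K(\lambda))\ge b$, and the final record has cost $c(K(\lambda'))<b$. So the record chosen in line 13 exists, and it is followed by one of cost below $b$. Only one node is deleted between consecutive records. Hence $c(S)\le c(I)<b+c_{\max}$. In the cardinality case, this reads $|S|<k+1$.
\end{proof}

\begin{proposition}\label{prop:exchange}
The set $U=\Cov_3(S\cup X)\cap\Cov_5(S)$ has weight at least $\LP(w)$.
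\end{proposition}
\begin{proof}
The stars of $I$ lie in $N(S)\subseteq U$. Let $j$ be a blocked client, with witness $z$. If $I$ dominates $z$, then $j\in\Cov_3(S)\subseteq U$ by Proposition \ref{prop:dist}.

Suppose that $I$ does not dominate $z$. By Proposition \ref{prop:inv}, we then have $J=\{s_a\}$ for some $a$, where $s_a\notin I$, and $s_a$ is adjacent both to $z$ and to some node $x\in I$. In particular $j\in\Cov_3(X)$.

Every new node scanned before $s_a$ is dominated by $\{s_1,\dots,s_{a-1}\}\subseteq I$. So $z$ is scanned after $s_a$, and $\rad(s_a)\le\rad(z)\le r_j$. Proposition \ref{prop:dist} now gives
$$ d(j,S)\le d(j,f(z))+d(f(z),f(s_a))+d(f(s_a),f(x))\le r_j+4\,\rad(s_a)\le5r_j .$$

Thus $U$ contains all blocked clients. By Proposition \ref{prop:cert}, $w(U)\ge\LP(w)-1/(2Q)$. The difference $w(U)-\LP(w)$ is an integer multiple of $1/Q$, so it is nonnegative.
\end{proof}

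\begin{proof}[Proof of Theorem \ref{thm:extra}]
Copy the clients and define $q$ as in the proof of Theorem \ref{thm:main}. Apply Proposition \ref{prop:lottery} to the outcomes $(S,X)$, with $U$ as in Proposition \ref{prop:exchange} and with \textsc{Exchange} as the oracle. This gives the stated distribution.

For chance $k$-coverage, first solve an LP to find $y\ge0$ with $y(F)\le k$ and $y(B_j)\ge p_j$ for all $j$. The marginals of a feasible lottery show that such a $y$ exists. For \PR, run \textsc{Exchange} once, with unit weights and radii $R_{\LP}r_j$. In both problems, $S\cup X$ gives the factor $3$ and $S$ gives the factor $5$.
\end{proof}

\subsection{An algorithm that opens at most $k$ centers}
We return to the cardinality case. Suppose we know a number $Z$ such that some set $O$ of at most $k$ facilities has $w(C\setminus N(O))\le Z$. Put $\theta=\epsilon Z/2$.

The algorithm keeps a set $S$ of centers and a set $U$ of remaining clients. When $|S|<k$, the \emph{completion} of $(S,U)$ is $S$ together with all facilities returned by \textsc{Exchange} for the clients $U$ and the budget $k-|S|-1$. When $|S|=k$, the completion is $S$ itself. By Proposition \ref{prop:cost}, a completion has at most $k$ centers.

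\begin{algorithm}[H]
\caption{$\textsc{FreeOneCenter}(w,Z,\epsilon)$}
\begin{algorithmic}[1]
\FOR{\textbf{each} $G\subseteq[m]$ with $|G|\le2/\epsilon$}
  \STATE $S\gets\emptyset$ and $U\gets C$
  \FOR{$\tau=1,2,\dots$}
    \STATE Record the completion of $(S,U)$.
    \STATE If $|S|=k$, or if $w(N(i)\cap U)\le\theta$ for all $i\in F$, go on to the next $G$.
    \STATE Let $j$ be the least index such that $\max_{i\in F}w(N(i)\cap U\cap[j])>\theta$.
    \STATE Let $i$ be the first facility attaining this maximum, and let $A=N(i)\cap U\cap[j]$.
    \STATE If $\tau\in G$, \emph{discard} $A$: set $U\gets U\setminus A$.
    \STATE Otherwise \emph{open} $i$: set $S\gets S\cup\{i\}$ and $U\gets U\setminus\Cov_3(\{i\})$.
  \ENDFOR
\ENDFOR
\RETURN a recorded set $S'$ maximizing $w(\Cov_3(S'))$
\end{algorithmic}
\end{algorithm}

\noindent\textbf{Analysis.} Each step removes the nonempty set $A$ from $U$. So each choice of $G$ leads to at most $m$ steps, and the total time is $n^{O(1/\epsilon)}$.

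\begin{proposition}\label{prop:free}
The returned set satisfies $w(C\setminus\Cov_3(S'))\le(1+\epsilon)Z$.
\end{proposition}
\begin{proof}
We construct a good choice of $G$ step by step, shrinking $O$ as we go. Let $D$ be the set of discarded clients, and define
$$\Phi=w(D)+w(U\setminus N(O)).$$
Every client outside $\Cov_3(S)$ lies in $D\cup U$. We claim that the completion leaves weight at most $\Phi$ uncovered whenever
\begin{equation}\label{eq:finish}
O=\emptyset\qquad\text{or}\qquad|O|\le k-|S|-1.
\end{equation}
This is immediate if $O=\emptyset$. In the other case, $O$ fits the budget given to \textsc{Exchange}. By Proposition \ref{prop:exchange}, the completion then covers weight at least $w(U\cap N(O))$ of $U$.

It therefore suffices to reach (\ref{eq:finish}) with $\Phi\le Z+2\theta$. Until then, we maintain the invariants $\Phi\le Z$ and $|O|\le k-|S|$. Both hold initially.

Consider one step, and say that $o\in O$ is \emph{touched} if $N(o)\cap A\ne\emptyset$. A touched facility has $d(i,o)\le2r_j$. So every $h\in N(o)$ with $h\ge j$ has $d(h,i)\le r_h+2r_j\le3r_h$. In other words,
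\begin{equation}\label{eq:touched}
(N(o)\cap U)\setminus\Cov_3(\{i\})\ \subseteq\ (N(o)\cap U\cap[j-1])\setminus A .
\end{equation}
There are three cases.
\begin{itemize}
\item \emph{No facility is touched.} We put $\tau$ in $G$. The set $A$ moves from $U\setminus N(O)$ to $D$, so $\Phi$ does not change. Each such step adds more than $\theta$ to $w(D)$, and $w(D)\le\Phi\le Z$. Hence this case occurs at most $2/\epsilon$ times, and it never occurs if $Z=0$.

\item \emph{Exactly one facility $o$ is touched.} We open $i$ and delete $o$ from $O$. The clients of $A\setminus N(o)$ leave $U\setminus N(O)$. By (\ref{eq:touched}) and the maximality of $i$, the clients that enter $U\setminus N(O)$ have weight at most
$$ w(N(o)\cap U\cap[j])-w(A\cap N(o))\le w(A)-w(A\cap N(o))=w(A\setminus N(o)). $$
So $\Phi$ does not increase, and both invariants persist.

\item \emph{At least two facilities are touched.} We open $i$ and delete two touched facilities from $O$. By (\ref{eq:touched}) and the minimality of $j$, each of them adds at most $\theta$ to $\Phi$. Now $|O|\le k-|S|-1$, so the next recorded completion has the required property.
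\end{itemize}

If the third case never occurs, the run ends in line 5 with both invariants intact. If $O=\emptyset$ at that point, we are done. Otherwise $|S|<k$, so $w(N(o)\cap U)\le\theta$ for every $o\in O$. Deleting any one facility from $O$ raises $\Phi$ by at most $\theta$ and gives (\ref{eq:finish}) for the completion just recorded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exactk}(b)]
For \PR, the optimum $R^*$ is one of the ratios $d(i,j)/r_j$. We try these ratios $R$ in increasing order, with radii $Rr_j$, unit weights, and $Z=m-t$. We stop when the returned set leaves at most $(1+\epsilon)Z$ clients uncovered. By Proposition \ref{prop:free}, this happens for some $R\le R^*$.

For feasible demands and weights $w$, put $Z=\sum_j w_j(1-p_j)$. Some outcome $O$ of a feasible lottery has $w(C\setminus N(O))\le Z$. So \textsc{FreeOneCenter} is an oracle for Proposition \ref{prop:lottery} with $q_j=1-(1+\epsilon)(1-p_j)$.
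\end{proof}

\section{The knapsack problems}
The set $S\cup X$ returned by \textsc{Exchange} exceeds the budget by less than $2c_{\max}$. As in \cite{hpst}, we reduce this excess by enumerating the expensive facilities.

\begin{proof}[Proof of Theorem \ref{thm:knap}]
Fix integral weights $w$. Call a facility \emph{expensive} if $c_i>\epsilon/2$. There are $n^{O(1/\epsilon)}$ sets $E$ of expensive facilities with $c(E)\le1$. For each such $E$, delete the clients of $N(E)$ and all expensive facilities, and run \textsc{Exchange} with budget $1-c(E)$. By Proposition \ref{prop:cost}, the set $S'=E\cup S\cup X$ has cost at most $1+\epsilon$. We keep the set $S'$ that maximizes $w(\Cov_3(S'))$.

Let $O$ be any set with $c(O)\le1$, and let $E$ be its expensive part. Then $O\setminus E$ is feasible in the reduced instance, whose LP value is thus at least $w(N(O))-w(N(E))$. Proposition \ref{prop:exchange} gives $w(\Cov_3(S'))\ge w(N(O))$.

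For the outlier problem, we use unit weights and try the possible values of the optimum in increasing order. For feasible demands, some outcome $O$ of a feasible lottery has $w(N(O))\ge w\cdot p$. So Proposition \ref{prop:lottery} applies with $q=p$.
\end{proof}

\section{Lower bounds}
The hardness of beating $3$ is already noted in \cite{bccn}. For completeness, we give one construction that yields all the lower bounds stated in the introduction.

Let $H=(V,E)$ be a graph and let $k\le|V|$. Take $F=C=V\cup E$. A vertex and an edge are at distance $1$ if they are incident, and at distance $3$ otherwise. Two distinct vertices, or two distinct edges, are at distance $2$. These distances form a metric. Give each vertex radius $1/3$ and each edge radius $1$, and let $t=k+|E|$.

\begin{proposition}\label{prop:lb}
If $H$ has a vertex cover of size $k$, then $R^*\le1$. Otherwise $R^*\ge3$.
\end{proposition}
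\begin{proof}
With $R=1$, a vertex cover of size $k$ serves its own $k$ vertices and all the edges.

Conversely, suppose that at most $k$ centers serve $t$ clients with $R<3$. A vertex can then be served only by itself. So the centers are $k$ vertices, and all edges are served. A vertex serves only its incident edges, so the centers form a vertex cover.
\end{proof}

Thus it is NP-hard to approximate $R^*$ within a factor below $3$.

Next, let $H$ consist of two disjoint triangles, and let $k=3$, so that $t=9$. There is no vertex cover of size $3$, and hence $R^*\ge3$. On the other hand, put $y_v=1/2$ on each of the six vertices. With $R=1$, this covers each vertex to extent $1/2$ and each edge fully, for a total of $9$. So $R_{\LP}\le1$, and the integrality gap is at least $3$.

If Theorem \ref{thm:main} held with a constant $\rho<3$, then some outcome of the lottery for this $y$ would serve $9$ clients with $R=\rho$. This contradicts Proposition \ref{prop:lb}, and the proofs of Theorems \ref{thm:main} and \ref{thm:gap} are complete.

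\end{document}
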